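\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Optimal tensor network layouts for strongly disordered spin dynamics in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far structural optimization can reduce the bond dimension $\chi$ of a tree tensor network (TTN) for the random-field Heisenberg model on an $L\times L$ lattice. We consider the columnar N\'eel quench at strong disorder $h$, up to any time polynomial in $h$. Hierarchical trees and Hilbert curves need $\ln\chi\gtrsim L/h$, and every layout chosen without knowledge of the fields needs $\ln\chi\gtrsim L/h^2$. For large $L$, the best time-independent layout has $\ln\chi=Lh^{-3+o(1)}$, and the best layout that changes in time has $\ln\chi=Lh^{-7/2+o(1)}$. Both exponents are optimal among all trees, and both are attained by explicit matrix product state (MPS) orderings. The time-independent ordering gives an algorithm with guaranteed error whose cost is polynomial up to $L=h^{3-\eta}$, for any $\eta>0$. The results are proved for sufficiently large $h$ and do not assume a localized phase.
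\end{abstract}
\maketitle

\section{Introduction}
Entanglement limits the classical simulation of quantum dynamics in two dimensions. Loop-free networks such as MPS and TTNs can be contracted exactly, but some of their bonds divide the lattice along a line of length of order $L$. The bond dimension then grows exponentially with $L$, and the rate of this growth decides which systems are within reach.

Strong disorder should lower this rate. Many-body localization is probably unstable in two dimensions~\cite{DRH}, but relaxation is very slow~\cite{Doggen}. McDonough, Lemm and Lucas proved in any dimension that correlations spread more slowly than any power of the inverse disorder strength, and deduced bounds on the cost of local computations~\cite{MLL}. Disorder also distributes entanglement unevenly. This has motivated networks adapted to the individual sample, mostly for ground states~\cite{Ferrari,Hikihara,Layout}.

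Humpert, Kennes and Herre applied this idea to the dynamics of the random-field Heisenberg model~\cite{HKH}. In their simulations, trees that are re-optimized during the evolution outperform hierarchical trees, snake MPS and Hilbert-curve MPS. On a $12\times12$ lattice they need up to ten times fewer parameters than MPS. Barthel, on the other hand, showed that MPS are asymptotically cheaper than TTNs if all cuts obey an area law with a common coefficient~\cite{Barthel}. To our knowledge it has remained open how large the gain from optimization can be, and whether it requires branching.

We answer both questions at strong disorder, for the model and initial state of Ref.~\cite{HKH}. Table~\ref{tab} summarizes Theorems~\ref{thm:up} and~\ref{thm:low}. The mechanism is as follows. A cut between two rows separates parallel spins and becomes entangled only at second order. It can bypass resonances by stepping to another row about once every $h$ sites, at an entropy cost of about $h^{-2}$ per step. A time-dependent cut can step across bonds whose oscillation has just returned to zero. Such steps cost about $h^{-3}$ and can be taken every $\sqrt h$ sites.

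\begin{table}[h]
\caption{Growth rate of the necessary bond dimension for $L\to\infty$, at the worst time in $J=[h^{-3/4},h^p]$. The power $p$ is arbitrary, and $o(1)$ refers to $h\to\infty$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Layout & $L^{-1}\ln\chi$\\ \hline
Hierarchical tree or Hilbert curve & $\ge c\,h^{-1}$\\
Any tree or MPS independent of the disorder & $\ge c\,h^{-2}$\\
Best time-independent tree or MPS & $h^{-3+o(1)}$\\
Best time-dependent tree or MPS & $h^{-7/2+o(1)}$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{sec:model} fixes the model. Section~\ref{sec:mps} bounds the bond dimension across a given cut. Section~\ref{sec:ttn} constructs the optimized layouts and develops the tools for lower bounds. The theorems follow in Section~\ref{sec:res}, and Section~\ref{sec:disc} discusses their scope.

\section{The Model}\label{sec:model}
On $\Lambda=\{1,\dots,L\}^2$ with open boundaries we consider spins $\frac12$ with
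\begin{equation}
H=H_0+V,\qquad H_0=\sum_i h_iS^z_i,\qquad V=\sum_{\langle i,j\rangle}\mathbf S_i\cdot\mathbf S_j ,
\end{equation}
where the $h_i$ are independent and uniform in $[-h,h]$. The columnar N\'eel state $\sigma$ has spin up in even columns and spin down in odd columns. Horizontal bonds are thus antiparallel and vertical bonds parallel. We write $\psi(t)=e^{-iHt}\sigma$.

Fix $p\ge1$ and $0<\eta\le1/20$. The constants $C,c>0$ depend only on $p$ and $\eta$ and may change from line to line. We assume $h\ge h_0(p,\eta)$, and $0<\epsilon\le\frac12$ is the permitted error in norm. Distances are in the maximum norm, and a bond is located at its lower or left endpoint.

An operator $O$ has \emph{charge} $m\in\{0,\pm1\}^\Lambda$ if $[S_i^z,O]=m_iO$ for all $i$. Then $[H_0,O]=\omega_mO$ with $\omega_m=\sum_im_ih_i$. Every operator is a sum of charge components $O_m$ with $\|O_m\|\le\|O\|$. An exchange on the bond $e=(i,j)$ has frequency $\pm\omega_e$, where $\omega_e=h_i-h_j$. We measure resonances near $x\in\mathbb Z^2$ by
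\begin{equation}
\delta_1(x)=\min_m|\omega_m|,\qquad \delta_2(x)=\min_{m'\ne\pm m}|\omega_m\omega_{m'}| .
\end{equation}
The minima run over nonzero charges supported within distance $2\rho$ of $x$, and an empty minimum is $\infty$. The constant $\rho$ is fixed below. Each $\omega_m$ has density at most $C/h$. Each pair with $m'\neq\pm m$ is linearly independent and has joint density at most $C/h^2$ on $[-Ch,Ch]^2$. Hence, for $v\ge1$,
\begin{equation}\label{eq:prob}
\mathbb P(\delta_1\le v)\le Cv/h,\qquad \mathbb P(\delta_2\le v)\le Cv\,h^{-2}\ln h .
\end{equation}

\section{Matrix Product States}\label{sec:mps}
For a set of sites $A$ with complement $B$, let $\partial A$ be the set of \emph{cut} bonds, which join $A$ to $B$. Let $\chi_A(t,\epsilon)$ be the smallest Schmidt rank across $A|B$ of a vector within distance $\epsilon$ of $\psi(t)$. Moving one site across the cut changes $\chi_A$ by at most a factor of two.

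\subsection{Time evolution}
Bounds on $\chi_A$ can be turned into an algorithm by soft thresholding. This technique is due to Bachmayr and Schneider~\cite{BS} and has been used for time integration in Refs.~\cite{BDS}. A simple version suffices here. We count arithmetic operations and assign singular value decompositions their usual cubic cost.

\begin{lemma}\label{lem:alg}
Order the sites, and put $\nu=\lceil16h^{2p+2}L^4/\epsilon\rceil$ and $\epsilon'=\epsilon/(4\nu L^2)$. Let $t\le h^p$. If $\chi_A(t,\epsilon')\le\chi$ for all initial segments $A$, then an MPS of bond dimension at most $4\chi/\epsilon'^2$ lies within $\epsilon$ of $\psi(t)$. If the hypothesis holds on all of $[0,t]$, such an MPS can be computed with $(\chi hL/\epsilon)^C$ operations.
\end{lemma}
\begin{proof}
Let $\alpha=\epsilon'/\sqrt\chi$, and let $T_j$ replace each Schmidt coefficient $\lambda$ at the $j$th cut by $\max(\lambda-\alpha,0)$. This is the proximal map of a convex function, $\alpha$ times the nuclear norm, so it does not increase distances. Also $\|T_j\psi-\psi\|^2=\sum\min(\lambda,\alpha)^2\le2\epsilon'^2$. A sweep through all cuts from left to right therefore increases the distance of any vector from $\psi$ by at most $\sqrt2L^2\epsilon'$.

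For vectors of norm at most $2$, the map $T_j$ leaves at most $4/\alpha^2$ Schmidt coefficients. Later maps in the sweep can be realized by operators acting to the right of cut $j$, so they do not raise this rank. One sweep applied to $\psi(t)$ proves the first claim.

For the second, start from $\sigma$ and alternate $\nu$ times between applying $1-iHt/\nu$ and sweeping. We have $\|H\|\le2hL^2$, so the Euler errors add up to at most $\epsilon/8$, and $\|1-iHt/\nu\|^\nu\le e^{\epsilon/8}<2$. The final error is at most $2(\epsilon/8+\sqrt2\nu L^2\epsilon')<\epsilon$. In any ordering, $H$ is a matrix product operator of bond dimension $O(L^2)$, so every step has polynomial cost.
\end{proof}

\subsection{Freezing the spins near a cut}
We use a local Schrieffer--Wolff transformation~\cite{BDL}, as in Refs.~\cite{MLL,DHMP}, but only near $\partial A$. It has $N=\lceil(p+4)/\eta\rceil$ rounds, each of which enlarges supports by a bounded amount. There is thus a length $r=r(N)$ that bounds the diameters of all terms, the light cone of the resulting circuit, and the distance over which a term depends on the input. Set $\rho=100r$.

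Let $\Omega$ be the set of sites within $3r$ of $\partial A$. Let $D$ consist of those $i\in\Omega$ for which some nonzero charge supported within $r$ of $i$ has $|\omega_m|<h^\eta$. Remove all bonds touching $D$ from $H$ and call the result $H^{(0)}$. At round $k$ we have
\begin{equation}
H^{(k)}=H_0+\sum_e\big(P_e^{(k)}+O_e^{(k)}\big).
\end{equation}
The charges of $P_e^{(k)}$ vanish on $\Omega$ and those of $O_e^{(k)}$ do not. For $k=0$ these are the two parts of the coupling on bond $e$. Define
\begin{equation}
G_e^{(k)}=-\sum_m\frac{O^{(k)}_{e,m}}{\omega_m},\qquad Y_k=\prod_e\exp G_e^{(k)},\qquad H^{(k+1)}=Y_k^\dagger H^{(k)}Y_k .
\end{equation}
The gates are arranged in boundedly many layers by a fixed periodic coloring of the bonds. Only $H_0$ acts on $D$, so every charge of $O_e^{(k)}$ is nonzero somewhere on $\Omega\setminus D$. All denominators are therefore at least $h^\eta$ in modulus.

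Dropping the index $k$, we have $[H_0,G_e]=-O_e$ and hence
\[
e^{-G_e}H_0e^{G_e}=H_0-\int_0^1e^{-\xi G_e}O_ee^{\xi G_e}\,d\xi .
\]
Telescoping over the gates gives $Y_k^\dagger H_0Y_k=H_0-\sum_e\tilde O_e$, where $\tilde O_e$ is an average of conjugates of $O_e$ by nearby gates. The new term with label $e$ is thus $P_e+X_e$, where
\[
X_e=Y_k^\dagger(P_e+O_e)Y_k-P_e-\tilde O_e,\qquad \|X_e\|\le C\max_{e'\text{ near }e}\|G_{e'}\| .
\]
We split $X_e$ by its charges to obtain $P_e^{(k+1)}$ and $O_e^{(k+1)}$. By induction $\|P_e^{(k)}\|\le C$ and $\|O_e^{(k)}\|\le Ch^{-\eta k}$. For gates within $\rho$ of a cut bond $b$, the induction also gives two local statements.
\begin{itemize}
\item[(G1)] $\|G_e^{(k)}\|\le C\max(h^\eta,\delta_1(b))^{-k-1}$.
\item[(G2)] Each charge component of $G_e^{(k)}$ either has norm at most $C/\delta_2(b)$, or has the charge of an exchange on a bond $f$ with $|\omega_f|\ge1$ and norm at most $C/|\omega_f|$.
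\end{itemize}
Statement (G2) is clear for $k=0$. For $k\ge1$, let $f$ have the smallest $|\omega_f|$ among the gates of round $0$ on which $O_e^{(k)}$ depends. Then $\|O_e^{(k)}\|\le C/|\omega_f|$, so the component of $G_e^{(k)}$ with charge $m$ has norm at most $C/|\omega_f\omega_m|$. This is at most $C/\delta_2(b)$ unless $m$ is an exchange on $f$.

With $Y=Y_0\cdots Y_{N-1}$ and $K=H_0+\sum_eP_e^{(N)}$ we obtain
\begin{equation}\label{eq:nf}
Y^\dagger HY=K+\sum_jR_j,\qquad \sum_j\|R_j\|\le C\big(|\partial A|h^{-p-4}+|D|\big).
\end{equation}
The local terms $R_j$ are the $O_e^{(N)}$ and the conjugated removed bonds. Every term of $K$ commutes with $S_i^z$ for all $i\in\Omega$.

For a horizontal bond $e$, let $\sigma^e$ be $\sigma$ with the two spins of $e$ exchanged, and let $\tilde\omega_e=\langle\sigma^e|K|\sigma^e\rangle-\langle\sigma|K|\sigma\rangle$. If $e$ is cut and no nearby bond is removed, $\tilde\omega_e$ does not depend on $A$, because it is determined within distance $2r$ of $e$, inside $\Omega$. We may therefore regard it as a fixed local function of the fields. The terms $P^{(N)}$ depend on the fields only through the factors $1/\omega_m$, so their derivatives are $O(h^{-\eta})$. For an endpoint $i$ of $e$ this gives
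\begin{equation}\label{eq:slope}
\tilde\omega_e=\pm\omega_e+O(1),\qquad \tfrac12\le|\partial\tilde\omega_e/\partial h_i|\le\tfrac32 .
\end{equation}

\subsection{The cost of a cut}
Call a cut bond $b$ \emph{flat} if no horizontal bond within distance $\rho$ of it is cut. Its cost is $g(b)=h^p$ if $\delta_1(b)<h^\eta$. Otherwise
\begin{equation}\label{eq:cost}
g(b)=\begin{cases}\delta_2(b)^{-2}&\text{if $b$ is flat},\\[2pt]
\delta_1(b)^{-4}+\sum_e\omega_e^{-2}\sin^2(\tilde\omega_et/2)&\text{if not},\end{cases}
\end{equation}
where $e$ runs over the horizontal cut bonds within $\rho$ of $b$. Put $W=\sum_{b\in\partial A}g(b)$.

\begin{lemma}\label{lem:cut}
For all fields, all $A$ and all $0\le t\le h^p$,
\[
\ln\chi_A(t,\epsilon)\le C\big[h^\eta W+|\partial A|h^{-4}\ln h+\ln(h/\epsilon)\big].
\]
\end{lemma}
\begin{proof}
\emph{Reduction to a shallow circuit.} Let $Y_c$ consist of the gates of $Y$ that act on both sides, together with their past light cones. Then $Y=(Y_A\otimes Y_B)Y_c$, and $Y_c$ is supported within $2r$ of $\partial A$. Let $K_c$ collect the terms of $K$ that meet this neighborhood. They are supported in $\Omega$ and hence diagonal. Every other term of $K$ lies on one side and commutes with $K_c$ and $Y_c$. Therefore
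\begin{equation}\label{eq:factor}
Ye^{-iKt}=U(t)\,Y_c\,e^{-iK_ct},
\end{equation}
where $U(t)$ is a product unitary across the cut. Up to $U(t)$, the state $Ye^{-iKt}Y^\dagger\sigma$ equals
\[
\Psi=\mathcal C\sigma,\qquad \mathcal C=Y_ce^{-iK_ct}Y^\dagger .
\]
This circuit has bounded depth and a light cone of radius $3r$, for all $t$. It acts on $n\le C|\partial A|$ sites.

\emph{A product state that is locally close.} Form a circuit $\mathcal C^0$ by replacing each gate $e^G$ of $\mathcal C$ with $e^{G^0}$, where
\[
G^0=\langle\sigma_B|G|\sigma_B\rangle+\langle\sigma_A|G|\sigma_A\rangle-\langle\sigma|G|\sigma\rangle .
\]
Then $\Psi^0=\mathcal C^0\sigma$ is a product across the cut. If $G$ is diagonal, $e^G$ and $e^{G^0}$ agree on $\sigma$ and on every $\sigma^e$ with $e$ uncut. For each of the $n$ sites, let $n_i$ project on spin $i$ being reversed relative to $\sigma$, and put $Q_i=\mathcal Cn_i\mathcal C^\dagger$ and $w_i=\langle\Psi^0|Q_i|\Psi^0\rangle$. We claim that, with $b$ a cut bond nearest to $i$,
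\begin{equation}\label{eq:w}
w_i\le C\min\big(h^{-2\eta},g(b)\big).
\end{equation}

Keep only the Schrieffer--Wolff gates with labels within $8r$ of $i$ and the diagonal gates with labels within $10r$. Call the resulting circuits $\mathcal C_i$ and $\mathcal C_i^0$. They contain the relevant light cones, so $Q_i\mathcal C_i\sigma=0$ and $w_i\le\|(\mathcal C_i-\mathcal C_i^0)\sigma\|^2$. By (G1), both circuits map $\sigma$ to the same multiple of $\sigma$ up to $O(h^{-\eta})$. This proves the first bound in Eq.~\eqref{eq:w}, and also the second if $\delta_1(b)<h^\eta$.

Now let $\delta_1(b)\ge h^\eta$, and suppose that $b$ is not flat. Expand both circuits to first order in the generators of round $0$. By (G1) the error is $O(\delta_1(b)^{-2})$. The contributions of uncut bonds agree in the two circuits. A cut bond $e$ has $(G_e^{(0)})^0=0$, while in $\mathcal C_i$ it contributes $(G_e^{(0)}\Phi-\Phi G_e^{(0)})\sigma$, where $\Phi$ is the product of the diagonal gates. This vector vanishes for vertical $e$ and has norm $|\sin(\tilde\omega_et/2)/\omega_e|$ for horizontal $e$. Equation~\eqref{eq:w} follows.

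Suppose instead that $b$ is flat. Let $\mathcal S$ be the space of vectors $v=a_0\sigma+\sum_ea_e\sigma^e$, where $e$ runs over the horizontal bonds within $\rho$ of $b$ with $|\omega_e|\ge1$. None of these bonds is cut. Give $\mathcal S$ the norm $|v|_*=|a_0|+\sum_e|a_e\omega_e|$. Diagonal gates preserve this norm and act identically in the two circuits.

For any other gate, (G2) gives $G=\sum_fG_f+O(1/\delta_2(b))$, where $G_f$ carries the charges of bond $f$ and $\|G_f\|\le C/|\omega_f|$. Define $\hat G$ on $\mathcal S$ by $\hat G\sigma=\sum_fG_f\sigma$ and $\hat G\sigma^e=G_e\sigma^e$. Here $G_f\sigma$ is a multiple of $\sigma^f$, or zero if $f$ is vertical, and $G_e\sigma^e$ is a multiple of $\sigma$. Thus $\hat G$ maps $\mathcal S$ to itself with norm at most $C$. The operators $G_f$ and $G_f^0$ agree on $\sigma$ and, for horizontal $f$, on $\sigma^f$. For $f\ne e$, both map $a_e\sigma^e$ to a vector of norm at most $C|v|_*/|\omega_e\omega_f|\le C|v|_*/\delta_2(b)$. Hence $Gv$ and $G^0v$ both equal $\hat Gv+O(|v|_*/\delta_2(b))$. By Duhamel's formula, $e^Gv$ and $e^{G^0}v$ both equal $e^{\hat G}v$ up to the same order. There are boundedly many gates, so $\|(\mathcal C_i-\mathcal C_i^0)\sigma\|\le C/\delta_2(b)$. This completes the proof of Eq.~\eqref{eq:w} and gives $\sum_iw_i\le CW$.

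\emph{From local closeness to low rank.} We approximate the projector onto $\Psi$ by a polynomial, in the spirit of Ref.~\cite{AKLV}. The $Q_i$ commute, so in the state $\Psi^0$ they define random variables with values $0$ and $1$. Each is independent of the family of all others except at most $q-1$ neighbors, with $q$ a constant. The Lov\'asz local lemma~\cite{AS} states that if events satisfy $\mathbb P(E_i)\le x_i\prod_{j\sim i}(1-x_j)$ with $0\le x_i<1$, then none occurs with probability at least $\prod_i(1-x_i)$. By Eq.~\eqref{eq:w} it applies with $x_i=2w_i$. Since $\prod_i(1-Q_i)\Psi^0=\langle\Psi|\Psi^0\rangle\Psi$, we get
\[
|\langle\Psi|\Psi^0\rangle|^2\ge e^{-CW}.
\]

Let $X=\sum_iQ_i$ and $F_k=\sum_{|S|\le k}(-1)^{|S|}\prod_{i\in S}Q_i$. Then $F_k=1$ where $X=0$. Elsewhere $|F_k|=\binom{X-1}{k}\le\binom X{k+1}\le z^{-k-1}(1+z)^X$ for every $z>0$. Split the sites into $q$ classes of independent variables and apply H\"older's inequality:
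\[
\big\|F_k\Psi^0-\langle\Psi|\Psi^0\rangle\Psi\big\|^2\le z^{-2k-2}\exp\Big[(1+z)^{2q}\sum_iw_i\Big].
\]
Take $z=h^{\eta/4q}$ and $k=\lceil nh^{-4}+C(h^\eta W+\ln(2/\epsilon))/\ln h\rceil$. Then a multiple of $F_k\Psi^0$ lies within $\epsilon/2$ of $\Psi$. Each $Q_i$ has bounded operator Schmidt rank, so this vector has Schmidt rank at most
\[
\sum_{j\le k}\binom njC^j\le h^{5k}(1+Ch^{-5})^n\le h^{6k}.
\]

\emph{The remainder.} Let $\|O\|_\otimes$ be the infimum of $\sum_a\|O_a\|\|O_a'\|$ over all decompositions $O=\sum_aO_a\otimes O_a'$ across the cut. This norm is submultiplicative and invariant under product unitaries, and it is at most $C\|O\|$ for operators on boundedly many spins. By Eq.~\eqref{eq:nf}, $\psi(t)=\mathcal U\,U(t)\Psi$, where the unitary $\mathcal U$ is the ordered exponential of $-i\sum_jYe^{-iKt'}R_je^{iKt'}Y^\dagger$ over $t'\in[0,t]$. By Eq.~\eqref{eq:factor}, each summand is a local operator conjugated by $U(t')$. Therefore
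\[
\ln\|\mathcal U\|_\otimes\le Ct\sum_j\|R_j\|\le C\big(|\partial A|h^{-4}+W\big).
\]
The last step uses that every site of $D$ lies within $3r$ of a cut bond of cost $h^p$.

Apply $\mathcal U\,U(t)$ to the approximation of $\Psi$. The result is within $\epsilon/2$ of $\psi(t)$, and its Schmidt coefficients sum to at most $\Sigma=2h^{3k}\|\mathcal U\|_\otimes$. Keeping the largest $\chi$ of them causes an error of at most $\Sigma/\sqrt\chi$. The choice $\chi=\lceil4\Sigma^2/\epsilon^2\rceil$ proves the lemma.
\end{proof}

\section{Tree Tensor Networks}\label{sec:ttn}
\subsection{Definition}
A \emph{layout} is a tree of degree at most four whose leaves are the lattice sites. This covers MPS and all the trees of Ref.~\cite{HKH}. Each edge defines a cut $A$, and a TTN within $\epsilon$ of $\psi(t)$ needs bond dimension at least $\chi_A(t,\epsilon)$ on that edge.

For any $n\ge2$ chosen sites, some edge has at least $n/4$ of them on each side. To see this, take a vertex whose branches each contain at most $n/2$ chosen sites, and cut off the branch that contains the most.

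\subsection{Structural optimization}
We now construct orderings all of whose cuts have small cost. The idea of routing a cut through weak links is familiar from the minimal-cut picture of Ref.~\cite{NRH}. The parameter $\theta=1$ gives the time-independent ordering, and $\theta=\frac12$ gives the time-dependent one. Put
\[
s=\lceil h^{\theta-2\eta}\rceil,\qquad u=h^{\theta-1+3\eta},\qquad J=[h^{-3/4},h^p].
\]
We use three local properties.
\begin{itemize}
\item A site is \emph{tame} if $\delta_1\ge h^\eta$ and $\delta_2\ge h^{2-\theta}$. By Eq.~\eqref{eq:prob}, this fails with probability at most $Ch^{\eta-\theta}$.
\item A site is \emph{clean} if $\delta_1\ge h^{1-\eta}$ everywhere within distance $\rho+2$ of it. This fails with probability at most $Ch^{-\eta}$. Clean sites are tame.
\item A horizontal bond $e$ is \emph{cheap} at time $t$ if it is located at a clean site and $|\sin(\tilde\omega_et/2)|\le u$. Bonds not contained in $\Lambda$ count as cheap.
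\end{itemize}
Each property depends only on the fields within distance $4\rho$. For $\theta=1$ we have $u>1$, so cheapness does not depend on time.

Divide the rows of $\mathbb Z^2$ into \emph{bands} of height $\ell$, a constant chosen below. Divide the columns into \emph{slots} of width $s$. Group $\ell$ slots into a \emph{zone} and $\ell$ zones into a \emph{block}. The cell formed by block $j$ and band $k$ is \emph{passable} if
\begin{itemize}
\item[(i)] some row of the band is tame throughout blocks $j$ and $j+1$;
\item[(ii)] some zone of the cell contains only tame sites;
\item[(iii)] at every $t\in J$, each row of each slot of the cell contains a cheap bond;
\item[(iv)] among any $\ell$ consecutive columns of the block, one is clean throughout bands $k$ and $k+1$.
\end{itemize}

We choose $\ell$ so that a cell fails to be passable with probability at most $h^{-M}$, where $M=3p+20$. This is possible for the following reasons. In (i), (ii) and each of the $O(h)$ instances of (iv), there are at least $\lfloor\ell/10\rho\rfloor$ independent candidates, and each fails with probability at most $Ch^{-\eta}$. For $\theta=1$, each instance of (iii) has $cs$ independent candidates and fails with probability at most $e^{-cs}$.

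For (iii) with $\theta=\frac12$, fix $t\in J$, a bond $e$, and all fields except $h_i$ at one endpoint. The values of $h_i$ for which $e$ is located at a clean site form boundedly many intervals. By Eq.~\eqref{eq:slope}, an interval of length $\lambda$ contains a set of measure at least $cu(\lambda-C/t)$ on which $|\sin(\tilde\omega_et/2)|\le u/2$. Since $ht\ge h^{1/4}$, averaging shows that this event has probability at least $cu$. A row of a slot contains no such bond with probability at most $e^{-csu}\le e^{-ch^\eta}$. A union bound over a time grid of spacing $h^{-2}$ gives (iii), since the sine changes by only $O(1/h)$ between grid points.

In each band we draw a curve from left to right. Between the tame zones of cells $j$ and $j+1$ it runs just above the tame row of cell $j$. Inside the zone of cell $j+1$ it moves to the new row by at most one unit step per slot, and each step crosses a cheap bond. In cells that are not passable, the missing rows, zones and bonds are chosen arbitrarily. We order the sites between consecutive curves column by column, and order these strips from bottom to top.

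\begin{lemma}\label{lem:layout}
With probability at least $1-1/(hL)$, every initial segment $A$ of this ordering satisfies, for all $\epsilon$,
\[
\ln\chi_A(t,\epsilon)\le C\big[Lh^{\theta-4+11\eta}+\ln(hL/\epsilon)\big].
\]
This holds for all $t\in[0,h^p]$ if $\theta=1$. If $\theta=\frac12$, it holds for all $t\in J$ with the ordering constructed for time $t$.
\end{lemma}
\begin{proof}
An initial segment differs in at most $C$ sites from a set $A'$ whose boundary follows one curve, descends along a column supplied by (iv), and continues along the curve below. It suffices to bound the cost of $A'$. We first treat bonds that are not near an impassable cell.

Every such bond that is not flat has $\delta_1\ge h^{1-\eta}$. Those near the descending column cost at most $Ch^{-2+2\eta}$ in total. The others number at most $C$ per cell, and each costs at most
\[
h^{-4+4\eta}+Cu^2h^{-2+2\eta}\le Ch^{2\theta-4+8\eta}.
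\]
There are at most $C(1+L/s)$ cells per band, so these bonds contribute at most $C(h^{-1}+Lh^{\theta-4+10\eta})$.

Flat bonds lie at tame sites. Their cost is at most the sum of $\delta_2^{-2}$ over the tame sites of two bands. Each summand is at most $h^{-2}$. Summing Eq.~\eqref{eq:prob} over dyadic ranges above $h^{2-\theta}$ bounds its mean by $Ch^{\theta-4}\ln h$. Split the summands into boundedly many independent classes and apply Chernoff's bound. The sum over a band is then at most $C[Lh^{\theta-4}\ln h+h^{-2}\ln(hL)]$, except with probability $(hL)^{-4}$.

An impassable cell affects at most $Cs$ bonds and adds at most $Ch^{p+1}$ to the cost. If $L\le h^{p+6}$, there is no such cell, except with probability $CL^2h^{-M}\le1/(2hL)$. If $L>h^{p+6}$, Chernoff's bound limits their number in a band to $C[Lh^{-M}+\ln(hL)]$, except with probability $(hL)^{-4}$. They then add at most $CLh^{-4}$.

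A union bound over the bands gives $W\le C[Lh^{\theta-4+10\eta}+h^{-1}\ln(hL)]$ for every $A'$. Since $|\partial A'|\le CL$, Lemma~\ref{lem:cut} finishes the proof.
\end{proof}

\subsection{Certifying a large bond dimension}
For lower bounds we use times $t\le t_0$, where $t_0<1$ is a small absolute constant. Write the coupling on each bond as a sum of three charge components $v$. For an operator $O$ of definite charge on at most four sites, perturbation theory in $V$ gives
\begin{equation}\label{eq:series}
e^{iHt}Oe^{-iHt}=\sum_{k\ge0}\sum_{v_1,\dots,v_k}f[E_0,\dots,E_k]\,[v_k,\dots[v_1,O]].
\end{equation}
Here $E_j$ is the frequency of the $j$-fold commutator, and $f[\cdots]$ is the divided difference of $f(E)=e^{iEt}$. The norms of the $k$-fold commutators sum to at most $C^kk!\,\|O\|$, and $|f[E_0,\dots,E_k]|\le t^k/k!$. The series thus converges for $t\le t_0$, uniformly in the fields. Truncating it shows that connected correlations in $\psi(t)$ decay exponentially with distance.

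Only terms with $E_k=0$ contribute to the expectation in $\sigma$. For these, the recursion for divided differences gives the further bound $2t^{k-1}/((k-1)!\,|E_0|)$. Consequently, for $k_0=2,3$,
\begin{equation}\label{eq:tail}
\text{the orders }k\ge k_0\text{ contribute at most }C\|O\|\,t^{k_0-1}\min(t,1/|E_0|).
\end{equation}

A \emph{patch} is a bond or plaquette with sites on both sides of the cut. Let $(\alpha,\beta)$ be the restriction of $\sigma$ to its two parts, and choose configurations $\alpha'\ne\alpha$ and $\beta'\ne\beta$. With $\Pr$ denoting probabilities in $\psi(t)$, define the \emph{strength} of the patch as
\begin{equation}\label{eq:gamma}
\gamma=\big|\langle\psi(t)|\alpha\beta\rangle\langle\alpha'\beta'|\psi(t)\rangle\big|-\tfrac12\big[\Pr(\alpha\beta')+\Pr(\alpha'\beta)\big].
\end{equation}
The next lemma combines locally measured witnesses~\cite{Guhne} with a martingale test, as in Ref.~\cite{Dirkse}.

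\begin{lemma}\label{lem:wit}
Suppose that at a time $t\le t_0$ there are $n$ disjoint patches of strength at least $\gamma>0$, and $n\gamma^2\ge C$. Then $\ln\chi_A(t,\frac12)\ge cn\gamma^2$.
\end{lemma}
\begin{proof}
For a suitable phase $\varphi$, the strength of a patch is the expectation of
\[
Z=\operatorname{Re}\big(e^{i\varphi}|\alpha\beta\rangle\langle\alpha'\beta'|\big)-\tfrac12|\alpha\beta'\rangle\langle\alpha\beta'|-\tfrac12|\alpha'\beta\rangle\langle\alpha'\beta| .
\]
The inequality $2|xy|\le|x|^2+|y|^2$ shows that $\langle Z\rangle\le0$ in every product state across the cut. Moreover, $Z$ is a sum of four tensor products of Hermitian operators, each of norm at most $\frac12$. Choose one at random, measure its two factors, and record four times the product of the results. The outcome lies in $[-2,2]$ and has mean $\langle Z\rangle$. Do this on every patch, and accept if the outcomes sum to at least $n\gamma/2$. Let $0\le E\le1$ be the operator that describes acceptance.

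A product state remains a product after each measurement. Its partial sums thus form a supermartingale, and Azuma's inequality gives $\langle E\rangle\le e^{-n\gamma^2/32}$. For a unit vector $\phi$ of Schmidt rank $\chi$, the Cauchy--Schwarz inequality then gives $\langle\phi|E|\phi\rangle\le\chi e^{-n\gamma^2/32}$.

In $\psi(t)$, decay of correlations bounds the variance of the sum by $Cn$, so $\langle1-E\rangle\le C/(n\gamma^2)$. Inserting $1=E+(1-E)$ yields
\[
|\langle\phi|\psi(t)\rangle|\le\big(\chi e^{-n\gamma^2/32}\big)^{1/2}+\big(C/n\gamma^2\big)^{1/2}.
\]
An approximation with error $\frac12$ has normalized overlap at least $\sqrt3/2$, which proves the claim.
\end{proof}

For the patches used below, the configurations $\alpha\beta'$ and $\alpha'\beta$ have magnetization $S^z_P=\pm1$, whereas $S^z_P\sigma=0$. The time derivative of $S_P^z$ is the sum of the currents $I_e$ on the bonds leaving the patch. Each current can be written as $I_e=i[H_0,\Gamma_e]=i[H,\Gamma_e]-i[V,\Gamma_e]$, with $\Gamma_e$ supported on $e$ and $\|\Gamma_e\|\le C/|\omega_e|$. Integrating in time gives
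\begin{equation}\label{eq:leak}
\Pr(\alpha\beta')+\Pr(\alpha'\beta)\le\big\|(S_P^z(t)-S_P^z)\sigma\big\|^2\le C\mu^2,\qquad \mu=\max_{e\text{ leaving }P}\min(t,1/|\omega_e|).
\end{equation}

\emph{Bonds.} For a horizontal cut bond $e$, let $\alpha'\beta'$ be the exchanged configuration. The first order of Eq.~\eqref{eq:series}, together with Eqs.~\eqref{eq:tail} and~\eqref{eq:leak}, gives
\begin{equation}\label{eq:bond}
\gamma\ge\frac{|\sin(\omega_et/2)|}{|\omega_e|}-Ct\min(t,1/|\omega_e|)-C\mu^2 .
\end{equation}
We draw three consequences.
\begin{itemize}
\item[(B1)] If $|\omega_e|\le1$, which has probability at least $1/(2h)$, then $\gamma\ge t_0/4$ at time $t_0$.
\item[(B2)] For any fields, $\gamma\ge c/h$ for at least half of the times in $[h^{-3/4},2h^{-3/4}]$. Indeed, the first term is at least $1/(20h)$ for half of these times, and the others are $O(h^{-3/2})$.
\item[(B3)] Call $e$ \emph{weak} at time $t\ge1/h$ if the right side of Eq.~\eqref{eq:bond} is less than $t/h$. This has probability at most $Ct$.
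\end{itemize}
To prove (B3), note that weakness implies $|\sin(\omega_et/2)|\le Ct+Ch\min(t,1/|\omega_{e'}|)^2$ for one of the at most six adjacent bonds $e'$. The pair $(\omega_e,\omega_{e'})$ has density at most $C/h^2$. For $ht\ge1$, the set of $\omega\in[-2h,2h]$ with $|\sin(\omega t/2)|\le v$ has measure at most $Cvh$. Finally, $\int\min(t,1/|x|)^2dx=4t$.

\emph{Plaquettes.} Label the sites $(x,y)$, $(x+1,y)$, $(x,y+1)$, $(x+1,y+1)$ by $1,2,3,4$, with $x$ even. The plaquette is \emph{split} if $\{1,2\}$ and $\{3,4\}$ lie on opposite sides of the cut. Then $(\alpha,\beta)=(\uparrow\downarrow,\uparrow\downarrow)$, and we choose $(\alpha',\beta')=(\uparrow\uparrow,\downarrow\downarrow)$. Put $\omega=h_2-h_3$, $\omega'=h_2-h_1$ and $\omega''=h_4-h_3$.

The exchange of spins $2$ and $3$ first occurs at second order, through site $1$ or site $4$. By Eq.~\eqref{eq:tail}, the first term in Eq.~\eqref{eq:gamma} is at least
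\begin{equation}\label{eq:plaq}
\tfrac14\big|f[0,\omega',\omega]\big|-\tfrac14\big|f[0,\omega'',\omega]\big|-Ct^2\min(t,1/|\omega|).
\end{equation}
Call the plaquette \emph{isolated} if $|\omega''|$, $|\omega''-\omega|$ and $|\omega_e|$ for all bonds $e$ leaving it are at least $h/10$. Equation~\eqref{eq:leak} then contributes only $O(h^{-2})$. We need two cases.
\begin{itemize}
\item[(P1)] The plaquette is \emph{doubly resonant} if it is isolated and $|\omega|,|\omega'|\le1$. This has probability at least $c/h^2$. At time $t_0$ the first divided difference is at least $t_0^2/4$ in modulus and the second is $O(1/h)$. Hence $\gamma\ge c$.
\item[(P2)] It is \emph{marked} at time $t\in[C/h,t_0]$ if it is isolated, $|\omega'|\le1/t$ and $|\omega|\ge h/10$. This has probability at least $c/(ht)$. Here
\[
|f[0,\omega',\omega]|=\frac{|f[\omega',\omega]-f[0,\omega']|}{|\omega|}\ge\frac{t/2-C/h}{|\omega|},
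\]
while $f[0,\omega'',\omega]=(f[\omega'',\omega]-f[0,\omega])/\omega''=O(h^{-2})$. Hence $\gamma\ge ct/h$.
\end{itemize}
The probabilities follow by exposing the fields one at a time. Apart from the resonance conditions, each field must only avoid at most two intervals of length $h/5$.

\section{Results}\label{sec:res}
\subsection{Optimized layouts}
\begin{theorem}\label{thm:up}
Let $p\ge1$, $\eta>0$ and $h\ge h_0(p,\eta)$. For every $L$, the following hold with probability at least $1-2/(hL)$, for all $0<\epsilon\le\frac12$.
\begin{itemize}
\item[(a)] There is one site ordering, computable from the fields in $O(L^2)$ operations, such that for every $t\in[0,h^p]$ an MPS within $\epsilon$ of $\psi(t)$ can be computed with bond dimension and number of operations at most
\[
(hL/\epsilon)^C\exp\big(Lh^{-3+\eta}\big).
\]
\item[(b)] For every $t\in J=[h^{-3/4},h^p]$ there is a site ordering in which an MPS of bond dimension at most
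\[
(hL/\epsilon)^C\exp\big(Lh^{-7/2+\eta}\big)
\]
lies within $\epsilon$ of $\psi(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume $\eta\le1/20$. Apply Lemma~\ref{lem:layout} with $\eta/12$ in place of $\eta$ and with error $\epsilon'$, for $\theta=1$ and for $\theta=\frac12$. Then apply Lemma~\ref{lem:alg}. The spare factor $h^{\eta/12}$ absorbs the constants in the exponent. For $\theta=1$, the construction needs a bounded number of operations per site.
\end{proof}
In particular, part (a) computes the imbalance, or any other observable given as a sum of boundedly many-body terms of total norm $O(1)$, to accuracy $O(\epsilon)$.

\subsection{Lower bounds for all trees}
For a given layout, let $\chi(t)$ be the smallest bond dimension that approximates $\psi(t)$ with error $\frac12$.

\begin{theorem}\label{thm:low}
There are absolute constants $c,C,c_1,t_0>0$ such that the following hold for large $h$.
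\begin{itemize}
\item[(a)] If a layout is independent of the fields and one of its cuts contains $n\ge Ch$ horizontal bonds, then $\ln\chi(t_0)\ge cn/h$ with probability at least $1-e^{-cn/h}$.
\item[(b)] If $L\ge Ch^2$, any layout independent of the fields has $\ln\chi(t_0)\ge cL/h^2$ with probability at least $1-e^{-cL/h^2}$.
\item[(c)] If $L\ge Ch^3$, then with probability at least $1-e^{-cL/h}$, every layout has $\ln\chi(t)\ge cL/h^3$ at some $t\in[h^{-3/4},1]$.
\item[(d)] If $L\ge Ch^{7/2}$, then with probability at least $1-e^{-cL/h}$, every layout has $\ln\chi(t_1)\ge cL/h^{7/2}$ at $t_1=c_1h^{-1/2}$.
\end{itemize}
\end{theorem}
In (c) and (d) the layout may depend on the fields in any way. Part (a) applies with $n\geq L/2$ to the hierarchical tree and the Hilbert curve, since both have an edge that cuts off a quadrant.

\begin{proof}
(a) At least $n/2$ of the bonds are disjoint. By (B1) and Chernoff's bound, $cn/h$ of them have strength at least $t_0/4$ with the stated probability. Apply Lemma~\ref{lem:wit}.

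(b) Take a cut with at least $L^2/4$ sites on each side. If it contains $L/h$ horizontal bonds, use (a). Otherwise fewer than $L/h$ rows meet both sides, so each side contains a full row. Any two adjacent columns with no cut bond between them then contain a split plaquette. Using the columns $x,x+1$ with $x\equiv0\pmod4$, we obtain $cL$ split plaquettes whose resonance conditions are independent. By (P1) and Chernoff's bound, $cL/h^2$ of them are doubly resonant. Apply Lemma~\ref{lem:wit}.

(c, d) Put $t=t_0$ in (c) and $t=t_1$ in (d). Take $n\ge cL/(ht)$ consecutive vertical strips of width $\lceil\kappa ht\rceil$, where neighboring strips share one column. A \emph{box} consists of two adjacent rows of a strip. The boxes form an $n\times(L-1)$ grid in which nearest neighbors share sites.

A box is \emph{good} if it contains a marked plaquette and, in case (d), no weak bond. By (P2) and (B3), a box is bad with probability at most $e^{-c\kappa}$ in case (c), and at most $e^{-c\kappa}+C\kappa c_1^2$ in case (d). Choosing first $\kappa$ large and then $c_1$ small makes this less than any prescribed constant $q_0$. The boxes fall into eight classes, within each of which goodness is independent.

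Consider self-avoiding paths of $m$ boxes, with diagonal steps allowed. There are at most $L^28^m$ such paths. A given path has more than $m/2$ bad boxes with probability at most $2^mq_0^{m/16}$. For small $q_0$, except with probability $e^{-cL/h}$, every path of length $m\ge n$ therefore contains at least $n/2$ good boxes.

By planar duality, a set of good boxes that blocks all nearest-neighbor crossings of good boxes in one direction must, together with the bad boxes, contain such a path in the other direction. It thus has at least $n/2$ elements. Menger's theorem now gives $\lceil n/2\rceil$ disjoint vertical crossings of good boxes, and as many disjoint horizontal ones.

We use these crossings as in the standard lower bound on the tree-width of a grid~\cite{ST}. Choose distinct sites, one on each vertical crossing. Any layout has an edge with at least $n/8$ of them on each side. Call a box \emph{touched} if it meets both sides of this cut. A crossing without touched boxes lies entirely on one side. If fewer than $n/8$ vertical crossings contain a touched box, then one vertical crossing lies in $A$ and another in $B$. Every horizontal crossing meets both of them and must then contain a touched box. In either case, at least $n/8$ good boxes are touched.

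A touched good box either contains a horizontal cut bond, or has its two rows on opposite sides and so contains a split marked plaquette. Each of these patches overlaps only boundedly many others, so we can select $cn$ disjoint ones.

In case (d), all of them have strength at least $ct_1/h$ at time $t_1$. Lemma~\ref{lem:wit} gives $\ln\chi(t_1)\ge cLt_1/h^3\geq cLh^{-7/2}$.

In case (c), at least half of the patches are of one kind. Marked plaquettes have strength at least $c/h$ at time $t_0$. If bonds are in the majority, averaging (B2) over time shows that half of them have strength at least $c/h$ at a common time in $[h^{-3/4},2h^{-3/4}]$. In both cases Lemma~\ref{lem:wit} gives $\ln\chi\ge cn/h^2\ge cL/h^3$.
\end{proof}

All times in Theorem~\ref{thm:low} lie in $J$. Dividing the logarithms of the bounds by $L$ and letting $L\to\infty$ gives Table~\ref{tab}.

\section{Discussion}\label{sec:disc}
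We have shown that the advantage of structural optimization observed in Ref.~\cite{HKH} becomes exponential in $L$ at strong disorder, and we have determined the best rate up to a factor $h^{o(1)}$. At $L=h^{3-\eta}$, the adapted MPS reaches any time polynomial in $h$ at polynomial cost. At the same size, every layout independent of the disorder needs $\chi\ge\exp(ch^{1-\eta})$ already at a time of order one, and a hierarchical tree needs $\chi\ge\exp(ch^{2-\eta})$. Changing the layout in time lowers the growth rate by a further factor $h^{1/2+o(1)}$, and no optimization scheme for trees can improve this exponent.

Both optimal exponents are attained by chains. The asymptotic gain therefore comes from adapting the cuts to the sample, and branching can change the growth rate by at most a factor $h^{o(1)}$. This is consistent with Ref.~\cite{HKH}, where the MPS orderings were not adapted. It also complements Ref.~\cite{Barthel}, since here the area-law coefficient depends strongly on the course of the cut.

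The results have limits. The threshold $h_0$ is large and has not been optimized, so the theorems make no quantitative prediction for the sizes and fields simulated in Ref.~\cite{HKH}. The lower bounds concern the global state, and a single observable may converge at a smaller bond dimension. The first two rows of Table~\ref{tab} are lower bounds only. Theorem~\ref{thm:up}(b) establishes that the time-dependent representation exists, but we have not given an integrator that changes the layout at the same cost. Constructing one is a natural next step. Finally, the proofs cover times polynomial in $h$ and leave the stability of localization at infinite times open.

\end{document}
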